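\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tz}{\tilde\zeta}
\renewcommand{\Re}{\operatorname{Re}}

\title[Averaging and hypoellipticity with rough advection]{A short proof of averaging and hypoelliptic estimates with rough advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhu's averaging and hypoelliptic estimates for kinetic transport equations with a rough advection field. One test function controls the time and space derivatives together. The terms containing the field are estimated by Plancherel's theorem and the mean value theorem, without bilinear multipliers or a fractional Leibniz rule. We obtain the regularity conclusion for all admissible exponents, and the original inequality with its uniform constant except near one endpoint. A counterexample shows that the inequality is false at that endpoint.
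\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Write $D_y^m:=(-\Delta_y)^{m/2}$. We consider distributional solutions $f=f(t,x,v)$ on $\R\times\R^d\times\R^d$ of
\begin{equation}\label{KE}
\partial_tf+\nabla_x\cdot(vf+uf)=(\lambda D_t^\alpha+D_x^\alpha)D_v^\beta g,
\end{equation}
where $u=u(t,x)$ is a bounded real vector field. Zhu \cite{Zhu} found that velocity regularity of $f$ is converted into time-space regularity, even when $u$ has no more derivatives than are gained. Our purpose is to give a simpler proof of this result.

\subsection{Main results}
The following assumptions are in force throughout. The constants $\lambda,\alpha\in[0,1]$, $\beta,k\ge0$, $r\in[0,1/2]$ and $l,s$ satisfy $k+r>0$ and
\begin{equation}\label{ranges}
0\le l\le1-2r+\beta,\qquad 0<s\le\frac{(1-\alpha)(k+r)}{1+\beta+2k-l}.
\end{equation}
In particular, $2s\le1-\alpha$. The exponents $p,q\in(1,\infty)$ have conjugates $p_\star,q_\star$. The functions $f,g$ solve \eqref{KE}, with
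\[
g\in L^p_{t,x}L^q_v,\qquad f\in L^2_{t,x}H^k_v,\qquad D_v^lf\in L^{p_\star}_{t,x}L^{q_\star}_v,
\]
and $f$ vanishes for $|v|>R$, where $R\ge1$. We set $C_*:=R+\|u\|_{L^\infty}$.

We begin with the purely kinetic case. The choices $r=1/2$ and $r=0$ below are the two parts of \cite[Theorem~1.1]{Zhu}, which is trivial when $s=0$.

\begin{theorem}\label{thm0}
Let $u=0$ and $r\in\{0,1/2\}$. Then
\begin{multline*}
\|D_x^sf\|_{L^2_{t,x}H_v^{-3r}}^2+R^{-2s}\|D_t^sf\|_{L^2_{t,x}H_v^{-3r}}^2\\
\le C(1+\lambda R^\alpha)\|D_v^lf\|_{L^{p_\star}_{t,x}L^{q_\star}_v}\|g\|_{L^p_{t,x}L^q_v}+C\|f\|_{L^2_{t,x}H_v^k}^2,
\end{multline*}
where $C$ depends only on $d,\beta,k,p,q$.
\end{theorem}

The main theorem allows an inhomogeneous flux.

\begin{theorem}\label{thmu}
Let $r<1/2$, $s_0\in[s,2s]$ and $r_0\in[0,2r]$ satisfy $r_0s+s_0r\ge2rs$, and let $(a_1,a_2)$ be $(2,\infty)$ or $(\infty,2)$. If $D_{t,x}^{s_0}u\in L^{a_1}_{t,x}$ and $f\in L^{a_2}_{t,x}H_v^{1-2r+r_0}$, then $f\in H^s_{t,x}H_v^{-r}$. Moreover,
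\begin{multline}\label{main}
(1-2r)\|f\|_{H^s_{t,x}H_v^{-r}}^2+\|f\|_{H^s_{t,x}H_v^{-1-r}}^2
\le CC_*^{\alpha+2s}\|D_v^lf\|_{L^{p_\star}_{t,x}L^{q_\star}_v}\|g\|_{L^p_{t,x}L^q_v}\\
+CC_*^{2s}\|f\|_{L^2_{t,x}H_v^k}^2
+\frac{CC_*^{4s}}{1-2r}\|D_{t,x}^{s_0}u\|_{L^{a_1}_{t,x}}^2\|f\|_{L^{a_2}_{t,x}H_v^{1-2r+r_0}}^2,
\end{multline}
where $C$ depends only on $d,\beta,k,p,q$, with one exception. If $a_1=\infty$, $k=0$ and $s_0>3/4$, then $C$ may also depend on $s_0,r_0$, and \eqref{main} is not asserted for $(s_0,r_0)=(1,0)$.
\end{theorem}

This is \cite[Theorem~1.3]{Zhu}, except that the statement there has no exception. The exception cannot be dropped.

\begin{proposition}\label{counter}
Let $d=2$, $\lambda=R=1$, $\alpha=\beta=k=0$, $r\in(0,1/2)$, $l=1-2r$, $s=1/2$ and $(a_1,a_2)=(\infty,2)$. For $(s_0,r_0)=(1,0)$, there is no constant $C$ such that \eqref{main} holds for all smooth $u,f,g$ satisfying the assumptions. The best constant in \eqref{main} tends to infinity as $(s_0,r_0)\to(1,0)$.
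\end{proposition}

The applications in \cite[Section~2]{Zhu} all have $k>0$ and are unaffected. We do not discuss \cite[Theorem~1.2]{Zhu}, an independent result based on fundamental solutions.

\subsection{Averaging lemmas and hypoellipticity}
The smoothing of velocity averages goes back to \cite{Ago,GLPS,DLM}. The transfer of regularity from $v$ to $(t,x)$ for the solution itself originates in \cite{Ho} and was developed for transport equations in \cite{GG,Bouchut}. Auscher \cite{Auscher} and Niebel \cite{Niebel} have recently given new proofs of such transfer estimates for the operator $\partial_t+v\cdot\nabla_x$. Averaging lemmas for space-dependent fluxes, under different hypotheses, appear in \cite{GG,EKM,AGV}.

\subsection{The commutator method}
Jabin, Lin and Tadmor \cite{JLT}, and Ars\'enio and Lerner \cite{AL}, proved averaging lemmas for $f$ and $g$ in dual spaces by testing the equation with a multiplier that has a positive commutator with the transport. Inhomogeneous fluxes were treated perturbatively in \cite{JLTs}, where the term containing $u$ is symmetrized. We use both ideas. From \cite{Zhu} we take the multiplier $\xi\cdot\eta\,\jp\eta^{-2r}$, the removal of large velocity frequencies, and the use of a multiplier theorem for the source.

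The proof in \cite{Zhu} works in three frequency regions with two energy identities. It treats the terms containing $u$ by a decomposition into bilinear Fourier multipliers and by the fractional Leibniz rule. The bilinear estimates are inferred in \cite[Lemma~3.2]{Zhu} from the boundedness of the symbols, which is not sufficient in general. The present proof is simpler in three respects.
\begin{enumerate}
\item A single test function yields both the time and the space regularity. There is no conic decomposition, and the source is estimated once.
\item Each piece of the test function is a multiplier in $(t,x)$ times a multiplier in $v$. The field therefore enters only through $(u-u_j)f$ and a commutator with a smooth approximation $u_j$ of $u$. Plancherel's theorem and the usual mean value argument, as in \cite[Lemma~2.97]{BCD}, handle both.
\item There are finitely many pieces, placed at the frequencies $2^{j/s}$. This spacing makes the constants independent of $s$. Finiteness makes every absorbed term finite, so the equation need not be regularized.
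\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{CE} proves Theorem~\ref{thm0}. It also proves Theorem~\ref{thmu} for every $s_0<1$, with an extra factor $(1-s_0)^{-2}$ in the last term. Section~\ref{endpoint} concerns only the limit $s_0\to1$. It removes that factor outside the exceptional case and proves Proposition~\ref{counter}.

\subsection{Notations}
Let $z=(t,x)\in\R^n$, $n=1+d$, and let $\zeta=(\tau,\xi)$ and $\eta$ be dual to $z$ and $v$. The unitary Fourier transform of $F$ in all variables is $\widehat F$. We identify a Fourier multiplier with its symbol and write $\check m$ for its convolution kernel. We denote the $L^2$ pairing by $(\cdot,\cdot)$ and set
\[
\jp\cdot:=(1+|\cdot|^2)^{1/2},\qquad |F|_\eta:=\|\widehat F(\cdot,\eta)\|_{L^2_\zeta},\qquad \|F\|_{(\sigma)}:=\|F\|_{L^2_zH^\sigma_v}.
\]
Constants implicit in $\lesssim$ depend only on $d,\beta,k,p,q$. We fix a smooth function $\varphi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For a vector $y$, $\varphi(y)$ means $\varphi(|y|)$.

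We use the Marcinkiewicz--Lizorkin theorem \cite{Liz}: \emph{if $m(Z)$ is smooth off the coordinate hyperplanes of $\R^{1+2d}$ and $|Z^\gamma\partial^\gamma m|\le A$ for all $\gamma\in\{0,1\}^{1+2d}$, then $m$ is a Fourier multiplier on $L^{p_\star}_zL^{q_\star}_v$ of norm at most $C(d,p,q)A$.}

\section{Commutator and energy estimates}\label{CE}
Put
\[
a(\eta):=\eta\jp\eta^{-2r},\qquad w(\eta):=(1-2r)\jp\eta^{-2r}+2r\jp\eta^{-2-2r},
\]
and $\|F\|_w^2:=\int w|\widehat F|^2$. Then
\begin{equation}\label{w}
\xi\cdot\nabla_\eta(\xi\cdot a)\ge w|\xi|^2,\qquad
\max\{(1-2r)\jp\eta^{-2r},\jp\eta^{-2-2r}\}\le w\le\jp\eta^{-2r}.
\end{equation}
Let $c:=C_*/\varepsilon$, where $\varepsilon\in(0,1/2]$ will be fixed in Lemma~\ref{energy}, and let $\tz:=(\tau/c,\xi)$. Fix an integer $J$. Sums in $j$ run over $0\le j\le J$, and no constant depends on $J$. Define
\begin{gather*}
N_j:=2^{j/s},\qquad \psi_j:=1-\varphi\Big(\frac{\tz}{4N_j}\Big),\qquad \chi_j:=\varphi\big(2^{-j}\jp\eta^{k+r}\big),\\
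u_j:=\varphi(D_z/N_j)u,\qquad \widehat{f_j}:=\one_{\{|\tz|\ge N_j\}}\widehat f,\qquad \omega:=\min\{2^J,\jp{\tz}^s\}.
\end{gather*}
Since $N_{j+1}\ge4N_j$, summing geometric series gives
\begin{gather}
\sum_j4^j\one_{\{|\tz|\ge N_j\}}\lesssim\omega^2\lesssim1+\sum_j4^j\psi_j,\label{sum1}\\
\sum_j2^j\min\{1,|\zeta|/N_j\}^2\lesssim\min\{2^J,\jp\zeta^s\}\le c^s\omega.\label{sum2}
\end{gather}
Finally, let $K_j$ be the matrix multiplier $\psi_j\,\xi\otimes\xi/|\tz|^2$, and write $[K_j,u_j]F:=K_j(u_jF)-(K_jF)u_j$. Both $f-f_j$ and $u_j(f-f_j)$ have their spectrum in $\{|\tz|\le2N_j\}$, where $\psi_j=0$. In particular,
\begin{equation}\label{spec}
[K_j,u_j]f=[K_j,u_j]f_j.
\end{equation}

\subsection{Commutator method}
The field will appear through the two remainders
\begin{align*}
\mathcal R_1&:=\sum_j4^j\int\chi_j\jp\eta^{1-2r}\,|(u-u_j)f|_\eta\,|f_j|_\eta\dif\eta,\\
\mathcal R_2&:=\sum_j4^j\int\chi_j\jp\eta^{1-2r}\,|[K_j,u_j]f|_\eta\,|f_j|_\eta\dif\eta.
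\end{align*}

\begin{lemma}\label{energy}
If $\varepsilon$ is small enough, depending only on $d,\beta,k,p,q$, then
\[
\|\omega f\|_w^2\lesssim(1+\lambda c^\alpha)\|D_v^lf\|_{L^{p_\star}_zL^{q_\star}_v}\|g\|_{L^p_zL^q_v}+\|f\|_{(k)}^2+\mathcal R_1+\mathcal R_2.
\]
\end{lemma}

\begin{proof}
With $\kappa:=1-\varphi(c\eta)$, let
\[
M:=\sum_j4^j(m_j+m_j'),\qquad
m_j:=\psi_j\chi_j\frac{\xi\cdot a}{|\tz|^2},\qquad
m_j':=\psi_j\chi_j\frac{i\tau\kappa w}{c^2|\tz|^2}.
\]
The symbol $M$ is smooth with bounded derivatives, and $\jp\zeta M$ is bounded. Thus $Mf\in H^1_zL^2_v$. The left side of \eqref{KE} lies in $H^{-1}_zL^2_v$, so we may pair the equation with $Mf$ and take real parts.

\smallskip\noindent\emph{Step 1. The source.}
On the support of $m_j+m_j'$ we have $|\tz|\ge N_j$ and $\jp\eta^{k+r}\le N_j^s$. By \eqref{ranges}, the latter implies $\jp\eta^{1-2r+\beta-l}\le N_j^{1-\alpha-2s}$. Also $|m_j+m_j'|\lesssim|\tz|^{-1}|\eta|\jp\eta^{-2r}$, because $c^{-1}\le2|\eta|$ on the support of $\kappa$. As $1+\beta-l\ge0$ and $4^j=N_j^{2s}$, we obtain
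\[
\big|(\lambda|\tau|^\alpha+|\xi|^\alpha)|\eta|^{\beta-l}M\big|
\lesssim(1+\lambda c^\alpha)\sum_{N_j\le|\tz|}\big(N_j/|\tz|\big)^{1-\alpha}\lesssim1+\lambda c^\alpha.
\]
The last series has ratio $2^{(1-\alpha)/s}\ge4$. The operators $Z^\gamma\partial^\gamma$, $Z=(\zeta,\eta)$, are invariant under dilation of each coordinate, and they preserve the support and the size bound of each factor. Hence the multiplier theorem applies. Denoting the right side of \eqref{KE} by $S$, we get
\begin{equation}\label{source}
|(S,MF)|\lesssim(1+\lambda c^\alpha)\|g\|_{L^p_zL^q_v}\|D_v^lF\|_{L^{p_\star}_zL^{q_\star}_v}
\end{equation}
for $F\in C_c^\infty$. This extends to $F=f$ by cutting off in $z$ and mollifying, since both operations commute with $D_v^l$.

\smallskip\noindent\emph{Step 2. The positive terms.}
In Fourier variables, $v\cdot\nabla_x$ is $-\xi\cdot\nabla_\eta$. The symbol $m_j$ is real and $m'_j$ is imaginary, so integration by parts in $\eta$ gives
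\[
\Re(\partial_tf+v\cdot\nabla_xf,m_jf)+\Re(\partial_tf,m_j'f)
=\int\big(\tfrac12\xi\cdot\nabla_\eta m_j-i\tau m_j'\big)|\widehat f|^2.
\]
Let $A_j:=\{\jp\eta^{k+r}\ge2^{j-1}\}$. Then $1-\chi_j+\jp\eta|\nabla\chi_j|\lesssim\one_{A_j}$. By \eqref{w} and $|\xi|^2+(\tau/c)^2=|\tz|^2$,
\[
\tfrac12\xi\cdot\nabla_\eta m_j-i\tau m_j'\ge\tfrac12\psi_jw-C\jp\eta^{-2r}\one_{A_j}-\psi_j\one_{\{|\eta|\le1/c\}}.
\]
The first error is controlled by $\sum_j4^j\jp\eta^{-2r}\one_{A_j}\lesssim\jp\eta^{2k}$. For the second, note that $f_j=\varphi(v/2R)f_j$ and that $\varphi(v/2R)e^{iv\cdot\eta}$ has $H^2_v$ norm $O(R^{d/2})$ when $|\eta|\le1$. Therefore
\[
\int_{\{|\eta|\le1/c\}}|\widehat{f_j}|^2\lesssim(R/c)^d\|f_j\|_{(-2)}^2\le\varepsilon\|f_j\|_w^2.
\]

\smallskip\noindent\emph{Step 3. The remaining terms.}
There are three of them for each $j$. First, multiplication by $v\varphi(v/2R)$ has norm $O(R)$ on $H^\sigma_v$ for $|\sigma|\le2$, so $\|vf_j\|_w\lesssim R\|f_j\|_w$. Since $|\xi m_j'|\le c^{-1}\psi_jw$, the observation preceding \eqref{spec} gives
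\[
\big|\big(\nabla_x\cdot((v+u_j)f),m_j'f\big)\big|\le c^{-1}\|(v+u_j)f_j\|_w\|f_j\|_w\lesssim\varepsilon\|f_j\|_w^2.
\]
Second, $|\xi||m_j+m_j'|\le2\psi_j\chi_j\jp\eta^{1-2r}$, whence
\[
\sum_j4^j\big|\big(\nabla_x\cdot((u-u_j)f),(m_j+m_j')f\big)\big|\lesssim\mathcal R_1.
\]
Third, $K_j$, $u_j$ and the multiplier $\chi_ja$ are self-adjoint, and $\chi_ja$ commutes with the other two. Hence
\[
\Re\big(\nabla_x\cdot(u_jf),m_jf\big)=\tfrac i2\big([K_j,u_j]f,\chi_ja\,f\big)=\tfrac i2\big([K_j,u_j]f,\chi_ja\,f_j\big),
\]
where the last equality follows from \eqref{spec} and the skew-adjointness of the commutator. These terms contribute at most $\mathcal R_2$.

Adding the three steps bounds $\sum_j4^j\int\psi_jw|\widehat f|^2$ by the right side of the lemma plus $C\varepsilon\sum_j4^j\|f_j\|_w^2$. By \eqref{sum1}, this last term is absorbed when $\varepsilon$ is small.
\end{proof}

From now on $\varepsilon$ is fixed, so $C_*\le c\lesssim C_*$.

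\subsection{Inhomogeneous fluxes}
Under the assumptions of Theorem~\ref{thmu}, set
\[
b:=D_z^{s_0}u,\qquad\mu:=1-2r+r_0,\qquad
\mathcal A:=c^s\|b\|_{L^{a_1}}\|f\|_{L^{a_2}_zH_v^\mu}\|\omega f\|_{(-r)}.
\]

\begin{lemma}\label{flux}
We have $\mathcal R_1\lesssim\mathcal A$. If $s_0<1$, then $\mathcal R_2\lesssim(1-s_0)^{-1}\mathcal A$.
\end{lemma}

\begin{proof}
Let $\nu:=s_0/s-1\ge0$. The condition on $r_0$ says that $r-r_0\le r\nu$. Thus
\begin{equation}\label{theta}
\begin{gathered}
4^jN_j^{-s_0}\chi_j\jp\eta^{1-2r}=2^j\vartheta_j\jp\eta^{\mu-r},\\
\vartheta_j:=2^{-j\nu}\jp\eta^{r-r_0}\chi_j\le\big(2^{-j}\jp\eta^r\big)^\nu\chi_j\le1.
\end{gathered}
\end{equation}
It therefore suffices to bound
\[
\mathcal B:=\sum_j2^j\int\jp\eta^{\mu-r}|E_j|_\eta|f_j|_\eta\dif\eta
\]
for $E_j=N_j^{s_0}(u-u_j)f$ and for $E_j=N_j^{s_0}[K_j,u_j]f$. We have two ways to do so. The Cauchy--Schwarz inequality and \eqref{sum1} give
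\begin{equation}\label{B1}
\mathcal B\lesssim\Big(\sum_j\|E_j\|_{(\mu)}^2\Big)^{1/2}\|\omega f\|_{(-r)}.
\end{equation}
Alternatively, put $\tilde f_j:=\min\{1,D_z/N_j\}f$. Then $|f_j|_\eta\le|\tilde f_j|_\eta$, and \eqref{sum2} shows that
\begin{equation}\label{B2}
\text{if }|E_j|_\eta\le|\tilde f_j|_\eta,\quad\text{then }\ \mathcal B\lesssim c^s\!\int\omega\jp\eta^{\mu-r}|\widehat f|^2\le c^s\|f\|_{(\mu)}\|\omega f\|_{(-r)}.
\end{equation}

Next we record formulas for $u-u_j$, $\nabla u_j$ and the commutator. With $T:=(1-\varphi(\zeta))|\zeta|^{-s_0}$ and $T_j:=T(\zeta/N_j)$, we have
\[
N_j^{s_0}(u-u_j)=T_jb,\qquad\sum_jT_j^2\lesssim1,
\]
the latter because $N_{j+1}^{s_0}\ge2N_j^{s_0}$. With $\theta:=i\zeta|\zeta|^{-s_0}(\varphi(\zeta)-\varphi(2\zeta))\in C_c^\infty$ and any integer $L\ge1$, telescoping gives
\begin{equation}\label{grad}
\nabla u_j=\sum_{h=0}^{L-1}(2^{-h}N_j)^{1-s_0}\,\theta(2^h\zeta/N_j)\,b+O\big(2^{-L}N_j\|u\|_{L^\infty}\big).
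\end{equation}
Finally, $K_j=\sum_{h\ge0}\phi(\tz/2^hN_j)$, where $\phi:=(\varphi(\zeta/8)-\varphi(\zeta/4))\,\xi\otimes\xi/|\zeta|^2\in C_c^\infty$. Hence
\begin{equation}\label{comm}
[K_j,u_j]F(z)=\sum_{h\ge0}\int\check\phi(y)\big(u_j(z-y_h)-u_j(z)\big)F(z-y_h)\dif y.
\end{equation}
Here $y_h$ is $y/2^hN_j$ with its time component divided by $c$, so $|y_h|\le|y|/2^hN_j$. By the mean value theorem and Minkowski's inequality,
\begin{equation}\label{comm2}
\|[K_j,u_j]F\|_{L^2_z}\lesssim N_j^{-1}\|\nabla u_j\|_{L^{a_1}}\|F\|_{L^{a_2}_z},
\end{equation}
for scalar or $H^\mu_v$-valued $F$.

\smallskip\noindent\emph{The case $(a_1,a_2)=(2,\infty)$.}
Letting $L\to\infty$ in \eqref{grad}, we see that $N_j^{s_0-1}\nabla u_j$ is obtained from $b$ by a multiplier bounded by $(|\zeta|/N_j)^{1-s_0}\one_{\{|\zeta|\le N_j\}}$. Plancherel's theorem gives
\[
\sum_j\|T_jb\|_{L^2}^2\lesssim\|b\|_{L^2}^2,\qquad
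\sum_j\|N_j^{s_0-1}\nabla u_j\|_{L^2}^2\lesssim(1-s_0)^{-1}\|b\|_{L^2}^2.
\]
Both claims follow from \eqref{B1} and \eqref{comm2}.

\smallskip\noindent\emph{The case $(a_1,a_2)=(\infty,2)$.}
Now \eqref{grad} gives $\|\nabla u_j\|_{L^\infty}\lesssim(1-s_0)^{-1}N_j^{1-s_0}\|b\|_{L^\infty}$. The bound for $\mathcal R_2$ follows from \eqref{spec}, \eqref{comm2} for each $\eta$, and \eqref{B2}. For $\mathcal R_1$ we move $f$ inside $T_j$:
\[
(T_jb)f=T_j(bf)+\int\check T(y)\,b(z-y/N_j)\big(f(z)-f(z-y/N_j)\big)\dif y.
\]
The first term is handled by \eqref{B1}, since $\sum_j\|T_j(bf)\|_{(\mu)}^2\lesssim\|b\|_{L^\infty}^2\|f\|_{(\mu)}^2$. The second is handled by \eqref{B2}, since $|f-f(\cdot-y/N_j)|_\eta\lesssim\jp y|\tilde f_j|_\eta$ and
\[
\int\jp y|\check T(y)|\dif y\lesssim1.
\]
To check this last bound uniformly in $s_0$, let $I:=\int_0^1\varphi(\rho)s_0\rho^{s_0-1}\dif\rho\ge1/2$. A change of variable gives
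\[
T=I^{-1}\int_0^2(1-\varphi(\zeta))\varphi(\rho\zeta)\,s_0\rho^{s_0-1}\dif\rho.
\]
The measure $s_0\rho^{s_0-1}\dif\rho$ has mass at most $2$ on $[0,2]$, and the kernels of $(1-\varphi(\zeta))\varphi(\rho\zeta)$, $0<\rho\le2$, are bounded in $L^1(\jp y\dif y)$.
\end{proof}

\subsection{Transfer of regularity}\label{transfer}

\begin{proof}[Proof of Theorem~\ref{thm0}]
Here $\mathcal R_1=\mathcal R_2=0$, $C_*=R$ and $w=\jp\eta^{-6r}$. Let $J\to\infty$ in Lemma~\ref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmu} for $s_0<1$, with a constant depending on $s_0$]
By \eqref{w}, we have $\|\omega f\|_{(-r)}\le(1-2r)^{-1/2}\|\omega f\|_w$, and this is finite because $\omega\le2^J$. Combine Lemmas~\ref{energy} and~\ref{flux}, absorb $\|\omega f\|_w$ by Young's inequality, and let $J\to\infty$. The result is
\[
\|\jp{\tz}^sf\|_w^2\lesssim C_*^\alpha\|D_v^lf\|_{L^{p_\star}_zL^{q_\star}_v}\|g\|_{L^p_zL^q_v}+\|f\|_{(k)}^2
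+\frac{C_*^{2s}\|b\|_{L^{a_1}}^2\|f\|_{L^{a_2}_zH^\mu_v}^2}{(1-s_0)^2(1-2r)}.
\]
Since $\jp\zeta\lesssim C_*\jp{\tz}$, this and \eqref{w} give \eqref{main}, with the factor $(1-s_0)^{-2}$ in the last term. In particular, the theorem is proved as stated for $s_0\le3/4$.
\end{proof}

\section{Endpoint estimates}\label{endpoint}

\subsection{Uniformity as $s_0\to1$}
Only $\mathcal R_2$ needs further attention. When $s_0>3/4$ we have $s>3/8$ and $\nu\ge1/2$, and we can use the factor $\vartheta_j$ in \eqref{theta} that was discarded above.

\begin{lemma}\label{end}
Let $3/4<s_0\le1$. If $a_1=2$ or $k>0$, then $\mathcal R_2\lesssim\mathcal A+\|f\|_{L^2}^2$. If $s_0=1$ and $r_0>0$, the same bound holds in all cases, with a constant that may also depend on $r_0$.
\end{lemma}

\begin{proof}
\emph{The case $a_1=2$.}
Let $s_1:=1-s_0$, $\Theta:=|\zeta|^{s_1}\varphi(\zeta)$ and $B:=\nabla D_z^{-1}b$. Then $\|B\|_{L^2}=\|b\|_{L^2}$ and $\nabla u_j=N_j^{s_1}\Theta(\zeta/N_j)B$. The kernel $\check\Theta=D^{s_1}\check\varphi$ satisfies
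\[
|\check\Theta(y)|\lesssim P(y):=\jp y^{-n-1}+s_1\jp y^{-n-s_1}.
\]
This is clear for $s_1=0$ or $|y|\le1$. Otherwise, write $D^{s_1}\check\varphi(y)$ as a constant of size $O(s_1)$ times $\int(\check\varphi(y)-\check\varphi(y'))|y-y'|^{-n-s_1}\dif y'$, and split the integral at $|y-y'|=|y|/2$.

The function $P$ is radially decreasing, $\int P\lesssim1$, and $P(y+y')\lesssim\jp{y'}^{n+1}P(y)$. Let $G$ be the Hardy--Littlewood maximal function of $|B|$. It dominates averages against such kernels, and $\|G\|_{L^2}\lesssim\|b\|_{L^2}$; see \cite[Chapters~I and~III]{Stein}. Thus
\[
|\nabla u_j(z+y')|\lesssim N_j^{s_1}\jp{N_jy'}^{n+1}G(z),
\]
and \eqref{comm} gives $|[K_j,u_j]f|_\eta\lesssim N_j^{-s_0}|Gf|_\eta$. Since $\nu\ge1/2$, we have $\sum_j\vartheta_j^2\le2$ for every $\eta$. By \eqref{theta}, \eqref{sum1} and the Cauchy--Schwarz inequality,
\[
\mathcal R_2\lesssim\|Gf\|_{(\mu)}\|\omega f\|_{(-r)}\lesssim\mathcal A.
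\]

\smallskip\noindent\emph{The case $a_1=\infty$.}
Take $\delta:=k/(2k+1)$ if $k>0$, and $\delta:=r_0/2$ if $k=0$ and $s_0=1$. In both cases $k+r\ge\delta$. Inserting $\jp\eta\le2^{j/(k+r)}$ in \eqref{theta} shows that $\vartheta_j\le2^{-\delta j}$. By \eqref{spec}, \eqref{grad} and \eqref{comm2},
\[
|[K_j,u_j]f|_\eta\lesssim\big(2^{-L}c+LN_j^{-s_0}\|b\|_{L^\infty}\big)|f_j|_\eta.
\]
As in the logarithmic inequality of \cite{BW}, we adapt $L$ to the frequency and choose $L=L_j:=\lceil(3+1/\delta)j+\log_2c\rceil$. Since $\chi_j\jp\eta^{1-2r}\le2^{j/\delta}$, we obtain
\[
\mathcal R_2\lesssim\sum_j2^{-j}\|f\|_{L^2}^2+\sum_jL_j2^{-\delta j}\,\|b\|_{L^\infty}\|f\|_{(\mu)}\|\omega f\|_{(-r)}.
\]
Finally, $\sum_jL_j2^{-\delta j}\le C_\delta(1+\log c)\le C_\delta'c^s$, because $s>3/8$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmu}]
Using Lemma~\ref{end} for $\mathcal R_2$ in \S\ref{transfer} gives \eqref{main} in all the remaining cases where it is asserted.

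It remains to show that $f\in H^s_{t,x}H_v^{-r}$ when $a_1=\infty$, $k=0$ and $(s_0,r_0)=(1,0)$. Here $s=1/2$, so \eqref{ranges} forces $\alpha=0$ and $l=1-2r+\beta$. With these values, \eqref{ranges} holds for every $k$. As $f\in L^2_zH_v^{1-2r}$, we may apply the theorem with $k=1-2r>0$.
\end{proof}

\subsection{Failure at the endpoint}
A bound on $Du$ in $L^\infty$ controls $\nabla u$ only in BMO. Hess-Childs, Rosenzweig and Serfaty \cite{HRS} show that this is not enough for certain related commutator estimates. Here it allows $u$ to be a fast rigid rotation near the origin. Such a rotation admits stationary solutions with too large a spatial frequency.

\begin{proof}[Proof of Proposition~\ref{counter}]
Let $L\ge3$ be an integer, $N:=2^L$ and $A:=N^{2r-1}$. Write $x^\perp:=(-x_2,x_1)$ and define
\[
u(x):=\sum_{h=0}^{L-1}2^{-h}V(2^hAx),\qquad V(x):=x^\perp\varphi(x).
\]
The function $D_xV$ is smooth, odd, and $O(|x|^{-3})$ at infinity, so $|D_xV|\lesssim\min\{|x|,|x|^{-3}\}$. Consequently,
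\[
\|u\|_{L^\infty}\le2,\qquad\|D_{t,x}u\|_{L^\infty}\lesssim A,\qquad u(x)=LAx^\perp\ \text{ for }|x|\le1/(NA).
\]
Set $F(x,v):=\Psi(NLAx,Nv)$, where $\Psi(x,v):=\varphi(v)\varphi(v+x^\perp)$. On the support of $F$ we have $|v|\le1/N$ and $|x|\le2/(NLA)$. There, $y:=v+u$ equals $v+LAx^\perp$ and satisfies $(y\cdot\nabla_x)y=LAy^\perp$. Since $F=\varphi(Nv)\varphi(N|y|)$ and $\nabla_x\cdot y=0$, it follows that
\[
\nabla_x\cdot((v+u)F)=0.
\]
By scaling, with constants that may depend on $r$ but not on $L$,
\[
\|D_x^{1/2}F\|_{L^2_xH_v^{-r}}^2\gtrsim NLA\,N^{-2r}\|F\|_{L^2}^2=L\|F\|_{L^2}^2,\qquad
A^2\|F\|_{L^2_xH_v^{1-2r}}^2\lesssim\|F\|_{L^2}^2.
\]
The functions $f:=\varphi(|t|/t_0)F$ and $g:=\frac12\partial_tf$ solve \eqref{KE}. The product $\|D_v^lf\|_{L^{p_\star}_zL^{q_\star}_v}\|g\|_{L^p_zL^q_v}$ does not depend on $t_0$, while $\|D_x^{1/2}f\|_{(-r)}^2$ and the other two terms on the right of \eqref{main} are proportional to $t_0$. Dividing \eqref{main} by $t_0$ and letting $t_0\to\infty$ yields $L\lesssim C$. Since $L$ is arbitrary, no finite $C$ exists.

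For each of these smooth examples, the right side of \eqref{main} is continuous in $(s_0,r_0)$. If the best constants stayed bounded along a sequence $(s_0,r_0)\to(1,0)$, the examples would satisfy \eqref{main} at $(1,0)$ with a common constant, which we have just excluded.
\end{proof}

\end{document}
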